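# The tail of Gaussian multiplicative chaos: the perimeter term, and the leading term for continuous kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a two-term tail expansion for the mass of subcritical Gaussian multiplicative chaos on a Lipschitz domain in any dimension $d\ge2$. The second term is a boundary integral with a strictly negative universal coefficient. This determines the optimal error exponent, which Rhodes and Vargas left open. For smooth domains we obtain $d$ terms and a remainder with the best possible exponent. We also prove Wong's conjecture that the first-order asymptotics hold without his decomposition condition, and we extend them to all non-negative Borel densities.

## 1. Introduction

Fix $d\ge1$ and $0<\gamma<\sqrt{2d}$. Let $D\subset\mathbb R^d$ be non-empty, bounded and open. Let $X$ be a centred Gaussian field on $D$ with covariance
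$$K(x,y)=-\log|x-y|+f(x,y),$$
where $f$ is bounded and continuous on $D\times D$. Let $M(dx)=e^{\gamma X(x)-\frac{\gamma^2}2\mathbb EX(x)^2}dx$ be its chaos, and write $M(g)=\int_Dg\,dM$. Put
$$p=\frac{2d}{\gamma^2},\qquad \xi(s)=ds-\frac{\gamma^2}2s(s-1),\qquad w_s(v)=g(v)^se^{\frac{\gamma^2}2s(s-1)f(v,v)}.$$
Note that $\xi(s)-d=\frac{\gamma^2}2(s-1)(p-s)$. The larger root of $\xi(s)=d-k$ is
$$s_k=\tfrac12\Big(p+1+\sqrt{(p-1)^2+4kp/d}\Big),$$
and $p=s_0<s_1<\dots<s_d=p+1$.

### Previous results

Barral and Jin [BJ] found the first-order tail for $f=0$ on an interval. The most general first-order result I know of is Wong's [W1]:
$$\mathbb P(M(g)>t)=c_{\gamma,d}\,t^{-p}\int_Dw_p+o(t^{-p}).\tag{1}$$
Here $c_{\gamma,d}=(1-1/p)\overline C_{\gamma,d}>0$, where $\overline C_{\gamma,d}$ is his reflection coefficient. He assumes that:

- $f=f_+-f_-$, where $f_\pm$ are covariances of continuous Gaussian fields on $\overline D$;
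- $g\ge0$ is a continuous function on $\overline D$ times the indicator of an open set.

In particular, he obtains (1) for smooth $f$ and $0\le g\in C_c(D)$. He conjectures that the decomposition condition can be dropped [W1, §1.3].

The best remainder I know of is due to Rhodes and Vargas [RV]. They take $d=2$, $f=0$, $g=1$, and $D$ a $C^1$ subset of the unit disc. They show that the error in (1) is $o(t^{-p-\delta})$ for
$$\delta<\frac{s_1-p}{s_1+1}$$
(their $p_0$ is $s_1-1$), and they state that they do not know the optimal bound on $\delta$.

The exact law is known for special one-dimensional fields [R, RZ]. First-order tails are also known for critical chaos [W2] and for a chaos that is singular along a boundary [HL].

### New results

**Theorem A.** Suppose that $f$ and $g$ extend smoothly to neighbourhoods of $\overline D\times\overline D$ and $\overline D$, and that $g>0$ on $\overline D$.

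(i) If $d\ge2$ and $D$ has Lipschitz boundary, then
$$\mathbb P(M(g)>t)=c_{\gamma,d}\,t^{-p}\int_Dw_p\;-\;\beta_{\gamma,d}\,t^{-s_1}\int_{\partial D}w_{s_1}\,dS\;+\;o(t^{-s_1}),$$
where $\beta_{\gamma,d}>0$ depends only on $\gamma$ and $d$.

(ii) If $d\ge1$ and $D$ has $C^\infty$ boundary, there are real numbers $a_0,\dots,a_{d-1}$ such that
$$\mathbb P(M(g)>t)=\sum_{k=0}^{d-1}a_kt^{-s_k}+O(t^{-\sigma})\qquad\text{for every }\sigma<p+1.$$
Here $a_0=c_{\gamma,d}\int_Dw_p$, and for $d\ge2$ the coefficient $a_1$ is the one in (i).

(iii) For every $d$ and $\gamma$ there is a smooth $D$, with $f$ and $g$ constant, for which the estimate in (ii) fails for every $\sigma>p+1$.

Thus the Rhodes–Vargas estimate holds **if and only if $\delta<s_1-p$**.

The constant $\beta_{\gamma,d}$ is given by (9) below, and is explicit when $\gamma^2=d+1$. For example, in the setting of [RV] with $\gamma=\sqrt3$,
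$$\mathbb P(M(D)>t)=c_{\sqrt3,2}\,|D|\,t^{-4/3}-\tfrac25\operatorname{Per}(D)\,t^{-2}+o(t^{-2}).$$

**Theorem B.** Let $f$ be merely bounded and continuous. For every Borel $g\ge0$,
$$\lim_{t\to\infty}t^p\,\mathbb P(M(g)>t)=c_{\gamma,d}\int_Dw_p\in[0,\infty].$$
Moreover, with $C$ independent of $g$ and $t>0$,
$$\mathbb P(M(g)>t)\le C\,t^{-p}\|g\|_{L^p}^p.\tag{2}$$

Theorem B proves Wong's conjecture. We do not identify the second term when $d=1$, and we do not treat critical chaos.

### Method

We start from the localisation identity of [RV] and decompose the localised mass over scales $r$. This is a continuous form of the telescoping in Goldie's implicit renewal theory [G], which was applied to chaos in [BJ, W1]. The Mellin transform of the contribution of one scale is holomorphic up to $\operatorname{Re}s=p+1$. We Taylor expand it in $r$ by flattening the boundary and iterating Kahane's interpolation formula, whose use in this problem goes back to [W1]. The term $r^k$ produces a pole at $s_k$.

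## 2. Preliminaries

Let $\theta_\varepsilon$ be a smooth radial mollifier supported in $B(0,\varepsilon)$. Let $K_\varepsilon$ and $M_\varepsilon$ be the covariance and chaos of $X*\theta_\varepsilon$, on the set where this field is defined. The value $\varepsilon=0$ means no mollification. We have $K_\varepsilon(x,y)=-\log(|x-y|\vee\varepsilon)+O(1)$. Put
$$M_\varepsilon^v(dx)=e^{\gamma^2K_\varepsilon(x,v)}M_\varepsilon(dx).$$

We use the following standard facts; see [K], [S] and [BP, Chapter 3]. Facts (F2)–(F4) hold for $M_\varepsilon$ as well as for $M$.

**(F1)** For bounded Borel $h$ with compact support, $M_\varepsilon(h)\to M(h)$ in $L^1$. We have $\mathbb EM(dx)=dx$, the law of $M$ depends only on $K$, and $M$ almost surely charges every non-empty open set.

**(F2)** If $K_1\le K_2$, $h\ge0$, and $\varphi$ is convex with polynomial growth, then the associated chaoses satisfy $\mathbb E\varphi(M_1(h))\le\mathbb E\varphi(M_2(h))$. The inequality is reversed for concave $\varphi$.

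**(F3)** For measurable $\Psi\ge0$, we have $\mathbb E\int\Psi(v,M)\,M(dv)=\int\mathbb E\Psi(v,M^v)\,dv$.

**(F4)** For $0<a<p$, bounded $\delta$, and $0\le\varepsilon\le\delta$, we have $\mathbb EM_\varepsilon(B(v,\delta))^a\le C\delta^{\xi(a)}$.

Adding a constant $\lambda\ge0$ to $K$ multiplies $M$ by an independent factor $\Omega_\lambda=e^{\gamma N-\gamma^2\lambda/2}$, where $N\sim\mathcal N(0,\lambda)$. It multiplies $M^v$ by $e^{\gamma^2\lambda}\Omega_\lambda$, and
$$\mathbb E\big(e^{\gamma^2\lambda}\Omega_\lambda\big)^{s-1}=e^{\frac{\gamma^2}2s(s-1)\lambda}\qquad(s\in\mathbb C).\tag{3}$$

With $F_t(x)=x^{-1}1_{x>t}$, fact (F3) gives the localisation identity
$$\mathbb P(M(g)>t)=\int_Dg(v)\,\mathbb EF_t(M^v(g))\,dv.\tag{4}$$

Write $\ell=-\log|\cdot|$ and $\ell_\varepsilon=\ell*\theta_\varepsilon*\theta_\varepsilon$. Part (a) of the next lemma is in the spirit of [JSW].

**Lemma 1.**

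(a) There are $L_0\ge1$ and $\varepsilon_0>0$ such that $\ell(x-y)+L+b(x,y)$ is positive definite on $B(0,2)$ whenever $L\ge L_0$ and $b$ is smooth and symmetric with $\|b\|_{C^d(B(0,3)^2)}\le\varepsilon_0$.

(b) The kernel $(\ell-\ell_\varepsilon)(x-y)$ is positive definite on $\mathbb R^d$.

*Proof.* For $R\ge1$ let $S_R(x)=\int_0^Re^{-|x|^2/u^2}\,du/u$. Then $S_R(x)=\ell(x)+\log R+h(x/R)$ for a fixed smooth function $h$. Also
$$\widehat S_R(\zeta)=\pi^{d/2}\int_0^Ru^{d-1}e^{-u^2|\zeta|^2/4}\,du\ge c(1+|\zeta|)^{-d}.$$
So for $\varphi\in C_c^\infty(B(0,2))$, the quadratic form of $S_R$ is at least $c\|\varphi\|_{H^{-d/2}}^2$.

The quadratic form of a smooth kernel $b$ has modulus at most
$$C\|b\|_{C^d}\|\varphi\otimes\varphi\|_{H^{-d}}\le C\|b\|_{C^d}\|\varphi\|^2_{H^{-d/2}}.$$
The kernel in (a) equals
$$S_R(x-y)+[L-\log R-h(0)]+[b(x,y)+h(0)-h((x-y)/R)].$$
Choosing $\varepsilon_0$ small, $R$ large, and then $L_0$ large proves (a).

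For (b), the function $S_R-S_R*\theta_\varepsilon*\theta_\varepsilon$ has a non-negative Fourier transform. Its difference from $\ell-\ell_\varepsilon$ tends to $0$ locally uniformly as $R\to\infty$. ∎

**Lemma 2.** Let $0<b<p-1$, $\rho>0$ and $0\le\varepsilon\le\delta\le\operatorname{diam}D$. Then

(a) $\mathbb EM_\varepsilon^v(B(v,\delta))^b\le C\delta^{\xi(1+b)-d}$, and the exponent is positive;

(b) $\mathbb E\big[M_\varepsilon^v(\{|x-v|\ge\rho\})\,(1+M_\varepsilon^v(D))^b\big]\le C$.

The constants depend only on $\gamma,d,b,\rho,\operatorname{diam}D$ and a bound for $\|f\|_\infty$.

*Proof.* By (F2) and the addition of constants to kernels, it suffices to prove (a) for the stationary kernel $S_1(x-y)$. In that case (F3) and stationarity give
$$|B(0,\delta)|\;\mathbb EM^0_\varepsilon(B(0,\delta))^b\le\mathbb EM_\varepsilon(B(0,2\delta))^{1+b},$$
and (F4) applies.

By (F3), the expectation in (b) equals
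$$\int_{|y-v|\ge\rho}e^{\gamma^2K_\varepsilon(y,v)}\,\mathbb E\Big(1+\int e^{\gamma^2K_\varepsilon(x,v)+\gamma^2K_\varepsilon(x,y)}M_\varepsilon(dx)\Big)^b\,dy.$$
Every $x$ is at distance at least $\rho/2$ from $v$ or from $y$. The inner integral is therefore at most $C(M_\varepsilon^v(D)+M_\varepsilon^y(D))$. Now apply (a). ∎

## 3. Decomposition over scales

Throughout this section $g\ge0$ is a bounded Borel function on $\mathbb R^d$, and we assume the following.

**(N)** The function $f\ge1$ is smooth and symmetric on $\mathbb R^{2d}$, and it and all its derivatives are bounded. For all $v\in\mathbb R^d$ and $|r|\le1$, the kernel
$$K_{v,r}(x,y)=-\log|x-y|+f(v+rx,v+ry)$$
is positive definite on $B(0,2)$.

A constant $f\equiv L\ge L_0$ satisfies (N).

Condition (N) is also no loss of generality in Theorem A. Extend $f$ and $\log g$ to compactly supported smooth functions, keeping $f$ symmetric. Then replace $D$, $f$, $g$ by
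$$D/\rho,\qquad f(\rho x,\rho y)+\log(1/\rho),\qquad\rho^dg(\rho x).$$
The law of $M(g)$ is unchanged. The function $w_s$ becomes $\rho^{\xi(s)}w_s(\rho\,\cdot)$, so both integrals in Theorem A(i) are unchanged. For small $\rho$, Lemma 1(a) gives (N).

### 3.1 The contribution of one scale

Let $B=B(0,1)$ and $\mathcal A=\{1/2\le|x|<1\}$. Fix a smooth, radial, radially non-increasing function $\chi$ such that:

- $\chi=1$ on $B(0,1/2)$, and $\chi=0$ outside $B$;
- $\chi(x)=\exp(-1/(1-|x|^2))$ for $x\in B$ near $\partial B$.

Put $\psi=-x\cdot\nabla\chi\ge0$. For all $k\ge0$ and $0<\eta<1$,
$$|\nabla^k\chi|\le C_{k,\eta}\,\chi^{1-\eta},\qquad|\nabla^k\psi|\le C_{k,\eta}\,\chi^{1-\eta}1_{\mathcal A}.\tag{5}$$

**Lemma 3.** Let $\nu$ be a finite measure, and put $V=\nu(B)$, $W=\nu(\mathcal A)$. Let $a=\varepsilon+\nu(\chi)>0$, where $0\le\varepsilon\le1$. If $n\ge1$ and $0<n\eta<\min(1,\sigma-1)$, then
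$$a^{\sigma-1-n}\,\nu(\chi^{1-\eta}1_{\mathcal A})\,\nu(\chi^{1-\eta})^{n-1}\le(1+W)(1+V)^{\max(\sigma-2,\,(n-1)\eta)}.$$

*Proof.* Put $a_1=\nu(\chi1_{\mathcal A})\le\min(a,W)$ and $\eta'=(n-1)\eta$. By Hölder's inequality, the left side is at most
$$a^{\sigma-2-\eta'}a_1^{1-\eta}W^\eta V^{\eta'}.$$
If $\sigma-2-\eta'\ge0$, this is at most $W(1+V)^{\sigma-2}$. Otherwise it is at most
$$a_1^{\sigma-1-n\eta}W^\eta V^{\eta'}\le W^{\sigma-1-\eta'}V^{\eta'},$$
and $0<\sigma-1-\eta'<1$. ∎

Let $\mathcal S=\{1<\operatorname{Re}s<p+1\}$. For a family of functions $R$ holomorphic in $s\in\mathcal S$, write $R=\mathcal O(a)$ if on each closed substrip $|R|\le Ca|s|^m$, with $C$ and $m$ uniform over the family.

Let $M_{v,r}$ be the chaos with kernel $K_{v,r}$, and let
$$\mu_{v,r}(dx)=g(v+rx)\,M_{v,r}^0(dx).$$
For a Borel set $G$ and $s\in\mathcal S$, define
$$j(s;v,r,G)=(s-1)\,\mathbb E\big[\mu_{v,r}(\chi1_G)^{s-2}\,\mu_{v,r}(\psi1_G)\big].$$
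The integrand is taken to be $0$ when $\mu_{v,r}(\chi1_G)=0$. By (5) and Lemma 3 with $n=1$,
$$|j(s;v,r,G)|\le C|s|\,\mathbb E\big[(1+\mu_{v,r}(\mathcal A))(1+\mu_{v,r}(B))^{(\operatorname{Re}s-2)_+}\big]\tag{6}$$
on closed substrips. By Lemma 2 and dominated convergence, $j$ is holomorphic on $\mathcal S$, and $j=\mathcal O(1)$ uniformly in $v,r,G$.

### 3.2 An exact formula

For $R(s,r)=\mathcal O(1)$, where $0<r\le1/e$, define
$$\mathcal T[R](t)=\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma}t^{-s}\int_0^{1/e}r^{\xi(s)-d}R(s,r)\,\frac{dr}r\,\frac{ds}s,\qquad1<\sigma<p.$$
We have
$$\operatorname{Re}\xi(\sigma+i\tau)=\xi(\sigma)+\gamma^2\tau^2/2.$$
So the integrand has Gaussian decay in $\tau$. The integral converges absolutely and does not depend on $\sigma$.

For $v\in D$ put
$$D_{v,r}=\frac{D-v}r,\qquad U_v(r)=\int_Dg(x)\,\chi\Big(\frac{x-v}r\Big)M^v(dx),\qquad U_v=U_v(1/e).$$

**Lemma 4.** For all $t>0$, we have $\mathbb EF_t(U_v)=\mathcal T[j(s;v,r,D_{v,r})](t)$.

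*Proof.* The function $U_v(r)$ is $C^1$ and non-decreasing, and it tends to $0$ as $r\to0$. The quantity $rU_v'(r)$ is the same integral with $\psi$ in place of $\chi$. For $1<\operatorname{Re}s<p$ it follows that
$$\int_0^\infty st^{s-1}\,\mathbb EF_t(U_v)\,dt=\mathbb EU_v^{s-1}=(s-1)\int_0^{1/e}\mathbb E\big[U_v(r)^{s-2}\,rU_v'(r)\big]\frac{dr}r.$$
All these integrals converge absolutely by Lemma 2(a).

The field $x\mapsto X(v+rx)$ has covariance $K_{v,r}+\lambda$, where $\lambda=\log(1/r)$. Hence $(U_v(r),rU_v'(r))$ has the law of
$$r^de^{\gamma^2\lambda}\Omega_\lambda\,\big(\mu_{v,r}(\chi1_{D_{v,r}}),\ \mu_{v,r}(\psi1_{D_{v,r}})\big),$$
with $\Omega_\lambda$ independent of $\mu_{v,r}$. By (3), the prefactor has $(s-1)$-th moment $r^{\xi(s)-d}$.

Mellin inversion now proves the claim for almost every $t$. The left side is monotone in $t$ and the right side is continuous, so the claim holds for all $t$. ∎

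**Lemma 5.** Let $0\le k<d$ and $p<\sigma<p+1$.

(a) If $J(s)=\mathcal O(1)$, then
$$\mathcal T[r^kJ](t)=\frac{J(s_k)}{s_k|\xi'(s_k)|}\,t^{-s_k}+O(t^{-\sigma}).$$

(b) If $R=\mathcal O(r^d)$, then $\mathcal T[R](t)=O(t^{-\sigma})$.

(c) Let $R=\mathcal O(1)$. Suppose that $|R(s,r)|\le r^k\omega(r)|s|^m$ on a substrip $|\operatorname{Re}s-s_k|\le\eta_0$, with $\omega$ bounded. Then
$$|\mathcal T[R](t)|\le C\|\omega\|_\infty t^{-s_k}\qquad(t\ge t_0),$$
where $C$ and $t_0$ depend only on $\gamma,d,m,\eta_0$. If $\omega(r)\to0$ as $r\to0$, then $\mathcal T[R](t)=o(t^{-s_k})$.

*Proof.* (a) We may assume $\sigma>s_k$. The inner integral is
$$J(s)\,\frac{e^{-(\xi(s)-d+k)}}{\xi(s)-d+k}.$$
Its only possible pole in $\mathcal S$ is $s_k$, and $\xi'(s_k)<0$. Move the contour to $\operatorname{Re}s=\sigma$.

(b) Since $\xi>0$ on $(1,p+1)$, the inner integral is holomorphic on $\mathcal S$. Move the contour in the same way.

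(c) Put $r=e^{-u}$, $T=\log t$ and $\alpha=|\xi'(s_k)|$. Exchange the two integrals. For each $u\ge1$, move the contour to $\operatorname{Re}s=s_k\pm T^{-1/2}$, choosing the better sign. Since
$$\xi(s_k+\eta)-d+k=-\alpha\eta-\gamma^2\eta^2/2,$$
we obtain
$$t^{s_k}|\mathcal T[R](t)|\le C\int_1^\infty\frac{\omega(e^{-u})}{\sqrt u}\exp\Big(-\frac{|\alpha u-T|}{\sqrt T}+\frac{\gamma^2u}{2T}\Big)du.$$
For large $T$ the exponential is at most $C\exp(-|\alpha u-T|/(2\sqrt T))$. The range $\alpha u\le T/2$ contributes at most $C\|\omega\|_\infty Te^{-\sqrt T/4}$. The remaining range contributes at most $C\sup_{\alpha u\ge T/2}\omega(e^{-u})$. ∎

### 3.3 The mass far from the root

**Lemma 6.** For $2<\sigma<p+1$, uniformly in $v\in D$,
$$\mathbb E\,|F_t(M^v(g))-F_t(U_v)|\le Ct^{-\sigma}.$$

*Proof.* Write $U=U_v$ and $W=M^v(g)-U$. Lemma 2(b) gives $\mathbb E[W(U+W)^{\sigma-2}]\le C$.

On $\{U>t\}$, the difference is at most $t^{-2}W\le t^{-\sigma}WU^{\sigma-2}$. On $\{U\le t\}$, it is at most $t^{-1}1_{U+W>t}$. Markov's inequality gives $\mathbb P(W>t/2)\le Ct^{1-\sigma}$. It therefore suffices to show $\mathbb P(\mathcal E)\le Ct^{1-\sigma}$ for
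$$\mathcal E=\{W\le t/2,\ t-W<U\le t\}.$$

Let $N$ be the average of $X$ over $D\cap B(v,1/e)$, and let $h(x)=\mathbb E[X(x)N]$. The volume of this set is a positive continuous function of $v\in\overline D$. Hence $h$ and $\mathbb EN^2$ are bounded uniformly in $v$. Since $f\ge1$, we have $h\ge1$ on $D\cap B(v,1/e)$.

Let $U_\lambda,W_\lambda,\mathcal E_\lambda$ be obtained by replacing $X$ by $X+\lambda h$, that is, $M$ by $e^{\gamma\lambda h}M$. Averaging the Cameron–Martin formula over $\lambda\in[0,1]$ gives
$$\mathbb P(\mathcal E)\le\mathbb E\Big[e^{|N|}\int_0^11_{\mathcal E_\lambda}\,d\lambda\Big].$$

For these $\lambda$ we have $\partial_\lambda U_\lambda\ge\gamma U_\lambda$, $U_\lambda\le CU$ and $W_\lambda\le CW$. On $\mathcal E_\lambda$ we have $\max(t/2,\,t-CW)<U_\lambda\le t$. Therefore
$$\int_0^11_{\mathcal E_\lambda}\,d\lambda\le C\,\frac Wt\,1_{U>t/C}\le Ct^{1-\sigma}WU^{\sigma-2}.$$
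Finally, $\mathbb E[e^{\pm N}WU^{\sigma-2}]\le C\,\mathbb E[WU^{\sigma-2}]\le C$, by the Cameron–Martin formula again. ∎

Combining (4) with Lemmas 4 and 6 gives, for every $\sigma<p+1$,
$$\mathbb P(M(g)>t)=\mathcal T[J](t)+O(t^{-\sigma}),\qquad J(s,r)=\int_Dg(v)\,j(s;v,r,D_{v,r})\,dv.\tag{7}$$

## 4. Smooth dependence on the scale

Assume (N), and assume that $\log g$ is smooth and that it and all its derivatives are bounded. Write $x=(x',x_d)$. Let $\phi$ be a smooth function on $\mathbb R^{d-1}$ with bounded derivatives, and let $y\in\mathbb R^{d-1}$. Put
$$\phi_r(x')=\frac{\phi(y+rx')-\phi(y)}r,\qquad\Phi_r(x)=(x',\,x_d+\phi_r(x')).$$
These functions extend smoothly to $r=0$. The map $\Phi_r$ preserves volume and fixes $0$.

**Lemma 7.** The function
$$r\mapsto j(s;\,v_0+rv_1,\,r,\,\Phi_r(G))$$
is smooth on $(-1,1)$. Each of its derivatives is $\mathcal O(1)$, uniformly in $r$, $v_0$, $y$, the Borel set $G$, and $v_1$ in a bounded set.

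*Proof.* **Step 1: regularisation.** Define $j^\varepsilon(r)$ by mollifying the field in the definition of $j$, which gives a measure $\mu^\varepsilon$, and by using $\varepsilon+\mu^\varepsilon(\chi1_{\Phi_r(G)})$ as the base of the power $s-2$. We claim that $j^\varepsilon\to j$ for each $s$ and $r$.

For bounded Borel $h$ supported in $B$, we have $\mu^\varepsilon(h)\to\mu(h)$ in probability. This follows from (F1) away from $0$ and from Lemma 2(a) near $0$. So the integrands converge in probability. This includes the event where the base $a$ tends to $0$, because (5) bounds the integrand by $Ca^{\operatorname{Re}s-1-\eta}\mu^\varepsilon(B)^\eta$.

Put $W=\mu^\varepsilon(\mathcal A)$ and $V=\mu^\varepsilon(B)$. By Lemma 3, the integrands are bounded by $C(1+W)(1+V)^b$ with $b<p-1$. These variables are uniformly integrable. Indeed $W\le V$, and for $b<b'<p-1$, Lemma 2 gives
$$\mathbb E\big[(1+W)(1+V)^b;\,V>R\big]\le CR^{b-b'}.$$
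This proves the claim.

By the Arzelà–Ascoli and Montel theorems, it now suffices to show that $\partial_r^kj^\varepsilon=\mathcal O(1)$ for each $k$, uniformly in $\varepsilon<1/4$.

**Step 2: flattening.** Work near a given $r_*$, on the set $Q=\Phi_{r_*}^{-1}(B(0,5/4))$. For $r$ near $r_*$ we have $B\subset\Phi_r(Q)\subset B(0,3/2)$. Let $Z_r$ be the mollified field composed with $\Phi_r$. Its covariance on $Q$ is
$$\Gamma_r(x,z)=\ell_\varepsilon(\Phi_rx-\Phi_rz)+f_r^\varepsilon(\Phi_rx,\Phi_rz),$$
where $f_r^\varepsilon$ is the mollified smooth part of $K_{v_0+rv_1,r}$.

For $k\ge1$ we have $|\nabla^k\ell_\varepsilon(x)|\le C_k(|x|+\varepsilon)^{-k}$ and
$$|\partial_r^k(\Phi_rx-\Phi_rz)|\le C_k|x'-z'|\le C_k|\Phi_rx-\Phi_rz|.$$
By the chain rule, $|\partial_r^k\Gamma_r|\le C_k$ for all $k\ge1$, uniformly in $\varepsilon$.

Put $\chi_r=\chi\circ\Phi_r$ and
$$b_r(x)=\log g(v_0+rv_1+r\Phi_rx)+\gamma^2\Gamma_r(x,0),$$
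$$\nu_r(dx)=1_{G\cap Q}(x)\,e^{b_r(x)+\gamma Z_r(x)-\frac{\gamma^2}2\Gamma_r(x,x)}dx.$$
Then $|\partial_r^kb_r|\le C_k$ for $k\ge1$ as well.

**Step 3: differentiation.** Call a smooth function $H_r(x_1,\dots,x_n)$ *good* if, for all $k\ge0$ and $0<\eta<1$,
$$|\partial_r^kH_r|\le C_{k,\eta}\,1_{\mathcal A}(\Phi_rx_1)\prod_{i=1}^n\chi_r(x_i)^{1-\eta}.$$
With $\kappa=s-1-n$, define
$$I_n[H](r)=\mathbb E\Big[(\varepsilon+\nu_r(\chi_r))^{\kappa}\int H_r\,d\nu_r^{\otimes n}\Big].$$
By a change of variables, $j^\varepsilon=(s-1)I_1[\psi\circ\Phi_r]$. The function $\psi\circ\Phi_r$ is good by (5).

Write a dot for $\partial_r$. Gaussian interpolation gives
$$\frac d{dr}I_n[H]=I_n[H^{(0)}]+\kappa\,I_{n+1}[H^{(1)}]+\kappa(\kappa-1)\,I_{n+2}[H^{(2)}],\tag{8}$$
where
$$\begin{aligned}
H^{(0)}&=\dot H+H\Big(\sum_{i\le n}\dot b(x_i)+\gamma^2\sum_{i<l\le n}\dot\Gamma(x_i,x_l)\Big),\\
H^{(1)}&=H\Big(\dot\chi_r(x_{n+1})+\chi_r(x_{n+1})\Big[\dot b(x_{n+1})+\gamma^2\sum_{i\le n}\dot\Gamma(x_i,x_{n+1})\Big]\Big),\\
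H^{(2)}&=\tfrac{\gamma^2}2\,H\,\chi_r(x_{n+1})\,\chi_r(x_{n+2})\,\dot\Gamma(x_{n+1},x_{n+2}).
\end{aligned}$$

To verify (8), first replace $1_{G\cap Q}\,dx$ by a measure with finitely many atoms. For a fixed smooth function $F$ of finitely many values of the field,
$$\frac d{dr}\mathbb EF(Z_r)=\frac12\sum_{i,l}\dot\Gamma_{il}\,\mathbb E\,\partial_i\partial_lF(Z_r).$$
Apply this together with the product rule. The terms in which both derivatives fall on the same exponential cancel against the derivative of $e^{-\gamma^2\Gamma_r(x,x)/2}$, and what remains is (8). For fixed $\varepsilon$, the field is continuous and the total mass has moments of all orders, uniformly in the discretisation. So (8), integrated in $r$, passes to the limit of Riemann sums.

By (5) and Step 2, the functions $H^{(0)},H^{(1)},H^{(2)}$ are good whenever $H$ is. Thus $\partial_r^kj^\varepsilon$ is a finite sum of terms $I_n[H]$, with $H$ good, $n\le2k+1$, and coefficients polynomial in $s$.

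Apply Lemma 3 to the image of $\nu_r$ under $\Phi_r$, with $\eta$ small. On a closed substrip this gives
$$|I_n[H]|\le C\,\mathbb E[(1+W)(1+V)^b]$$
for some $b<p-1$. By Lemma 2, this is bounded uniformly in $\varepsilon$. ∎

## 5. Proof of Theorem A

Let $M_L$ be the chaos with kernel $\ell(x-y)+L$ on $B(0,2)$, for any $L$ making this kernel positive definite. Define
$$j_*(s,G)=(s-1)\,e^{-\frac{\gamma^2}2s(s-1)L}\;\mathbb E\big[M_L^0(\chi1_G)^{s-2}M_L^0(\psi1_G)\big].$$
By (3), $j_*$ does not depend on $L$. It is invariant under rotations of $G$, and
$$g(v)\,j(s;v,0,G)=w_s(v)\,j_*(s,G).$$
Write $\mathbb H_u=\{x_d>-u\}$.

### 5.1 Bulk and boundary

Split the function $J$ of (7) as $J=J^{\rm bulk}+J^\partial$, where
$$J^{\rm bulk}(s,r)=\int_Dg(v)\,j(s;v,r,\mathbb R^d)\,dv.$$
By Lemma 7, $J^{\rm bulk}$ is smooth in $r$ and its derivatives are $\mathcal O(1)$. The reflection $x\mapsto-x$ shows that it is even in $r$. Hence
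$$J^{\rm bulk}=J_0+\mathcal O(r^2),\qquad J_0(s)=j_*(s,\mathbb R^d)\int_Dw_s.$$

The integrand of $J^\partial$ vanishes unless $\operatorname{dist}(v,\partial D)<r$. Take a finite smooth partition of unity near $\partial D$, with each element $\zeta$ supported in a chart where, after a rotation, $D=\{x_d>\phi(x')\}$.

In such a chart substitute $v=(y,\phi(y)+ru)$. For small $r$, the set $D_{v,r}$ agrees on $B$ with $\Phi_r(\mathbb H_u)$. This set contains $B$ when $u\ge u_0:=1+\operatorname{Lip}\phi$. So for small $r$, $J^\partial$ is a finite sum of terms
$$r\int_{\mathbb R^{d-1}}\int_0^{u_0}\zeta(v)g(v)\big[j(s;v,r,\Phi_r(\mathbb H_u))-j(s;v,r,\mathbb R^d)\big]\,du\,dy.\tag{$*$}$$

### 5.2 Smooth boundary

If $\partial D$ is smooth, Lemma 7 applies to the integrand of $(*)$. Taylor's formula gives
$$J(s,r)=\sum_{k<d}r^kJ_k(s)+\mathcal O(r^d),\qquad J_k=\mathcal O(1).$$
This holds for small $r$, and hence for all $r\le1/e$, since $J=\mathcal O(1)$.

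By (7) and Lemma 5(a),(b), the expansion in (ii) holds with
$$a_k=\frac{J_k(s_k)}{s_k|\xi'(s_k)|}.$$
Comparing with (1) for a ball and constant $f,g$ identifies $j_*(p,\mathbb R^d)/(p|\xi'(p)|)$ as $c_{\gamma,d}$.

### 5.3 Lipschitz boundary

Let $d\ge2$ and let $\phi$ be only Lipschitz. Put $v_0=(y,\phi(y))$. Lemma 7, used with the identity in place of $\Phi_r$, gives
$$j(s;v,r,G)=j(s;v_0,0,G)+\mathcal O(r),$$
uniformly over all Borel sets $G$.

By Rademacher's theorem, $\phi$ is differentiable at almost every $y$. For such $y$, the indicator of $\Phi_r(\mathbb H_u)$ converges, off a hyperplane, to the indicator of $\{x_d>\nabla\phi(y)\cdot x'-u\}$. The hyperplane almost surely carries no mass. So $j(s;v_0,0,\Phi_r(\mathbb H_u))$ converges to the corresponding value of $j$, by Lemmas 2 and 3 and dominated convergence.

The limiting half-space is a rotation of $\mathbb H_h$, where $h=u/\sqrt{1+|\nabla\phi(y)|^2}$. Moreover $du\,dy=dh\,dS$. Dominated convergence in $(*)$ gives, for each $s\in\mathcal S$,
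$$\frac{J^\partial(s,r)}r\longrightarrow J_1(s):=-\int_{\partial D}w_s\,dS\int_0^1\big[j_*(s,\mathbb R^d)-j_*(s,\mathbb H_h)\big]dh.$$

Put $R=J-J_0-rJ_1$. Then $R/r=\mathcal O(1)$, and $R/r\to0$ pointwise in $s$. By Vitali's theorem the convergence is locally uniform. After increasing $m$ by one, we therefore have $|R|\le r\omega(r)|s|^m$ on a substrip around $s_1$, with $\omega$ bounded and $\omega(r)\to0$.

By (7) and Lemma 5(a),(c), the expansion in (i) holds with
$$\beta_{\gamma,d}=\frac1{s_1|\xi'(s_1)|}\int_0^1\big[j_*(s_1,\mathbb R^d)-j_*(s_1,\mathbb H_h)\big]dh.\tag{9}$$

If $\gamma^2=d+1$, then $s_1=2$, $|\xi'(2)|=(d+3)/2$, and $j_*(2,G)=\int_G\psi(x)|x|^{-d-1}dx$. In polar coordinates, the integral in (9) equals $\int_{S^{d-1}}(x_d)_-\,dS$. This is the volume $\omega_{d-1}$ of the unit ball of $\mathbb R^{d-1}$. Hence $\beta_{\gamma,d}=\omega_{d-1}/(d+3)$, which is $2/5$ when $d=2$.

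### 5.4 Positivity of $\beta_{\gamma,d}$

The sign of (9) is not evident when $s_1<2$. We use a variant of the superadditivity argument of Kahane and Peyrière [KP].

Take $f\equiv L_0$ on $B(0,2)$ and $g=1$. For disjoint sets $A,A'$, put $Y=M(A)$, $Y'=M(A')$ and
$$\begin{aligned}\Delta(t)&=\mathbb E\big[(Y+Y'-t)_+-(Y-t)_+-(Y'-t)_+\big]\\&=\int_t^\infty\big[\mathbb P(Y+Y'>u)-\mathbb P(Y>u)-\mathbb P(Y'>u)\big]du.\end{aligned}$$
The variable inside the expectation is non-negative, and it equals $t$ when $Y\wedge Y'>t$. Thus
$$\Delta(t)\ge t\,\mathbb P(Y\wedge Y'>t).$$

Take $A=B$ and $A'=\{1<|x|<2\}$. Apply (ii) to $A$, $A'$ and $B(0,2)$. The volume terms cancel, and so do the terms from the outer sphere. With $w_{s_1}$ now a positive constant, we get, for some $\sigma>s_1$,
$$\Delta(t)=\frac{2\beta_{\gamma,d}\,w_{s_1}|\partial B|}{s_1-1}\,t^{1-s_1}+O(t^{1-\sigma}).$$
Suppose that $\beta_{\gamma,d}\le0$. Then $\mathbb P(Y\wedge Y'>t)=O(t^{-\sigma})$, so $\mathbb E(Y\wedge Y')^a<\infty$ for some $a>s_1$.

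For small $\delta$, choose at least $c\delta^{1-d}$ points $x_i\in\partial B$ that are $10\delta$ apart. Put $B_i^\pm=B((1\pm2\delta)x_i,\delta)$. These balls are disjoint, with $B_i^-\subset A$ and $B_i^+\subset A'$. Each pair is congruent to a dilate of one fixed pair. Exact scaling and (F1) therefore give
$$\mathbb E\big(M(B_i^-)\wedge M(B_i^+)\big)^a\ge c\,\delta^{\xi(a)}.$$
Since $a>1$,
$$\mathbb E(Y\wedge Y')^a\ge\sum_i\mathbb E\big(M(B_i^-)\wedge M(B_i^+)\big)^a\ge c\,\delta^{\xi(a)-(d-1)}.$$
The right side tends to infinity as $\delta\to0$, because $a>s_1$. This contradiction shows that $\beta_{\gamma,d}>0$.

### 5.5 Proof of (iii)

Keep $f\equiv L_0$ and $g=1$. Let $A,A'\subset B(0,2)$ be two balls at positive distance. For small $r$, the function $J$ of $A\cup A'$ is the sum of those of $A$ and $A'$. So the coefficients $a_k$ add.

Suppose that the estimate in (ii) held with some $\sigma>p+1$ for all three sets. Then $\Delta(t)=O(t^{1-\sigma})$, and
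$$\mathbb E[Y^pY']\le\mathbb E\big[(Y+Y')^{p+1}-Y^{p+1}-Y'^{\,p+1}\big]=p(p+1)\int_0^\infty t^{p-1}\Delta(t)\,dt<\infty.$$
But (F3) gives $\mathbb E[Y^pY']\ge c\,\mathbb EY^p$, which is infinite because $a_0>0$. So one of the three sets has the required property. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

### Step 1: moment bounds for $L^q$ densities

Let $f\equiv L\ge L_0$ on $B(0,2)$. For $h\ge0$ put
$$h_q^*(v)=\sup_{r>0}\Big(\int_Bh(v+rx)^q\,dx\Big)^{1/q}.$$
The Hardy–Littlewood maximal theorem gives $\|h_q^*\|_a\le C\|h\|_a$ for $a>q$.

We claim that, for $1\le q<p$,
$$\mathbb EM(h1_B)^q\le C\|h1_B\|_q^q,\tag{10}$$
$$\mathbb EM^0(h1_B)^b\le C\,h_q^*(0)^b\qquad(0<b\le q,\ b<p-1).\tag{11}$$

First, (10) implies (11) for the same $q$. Scaling as in Lemma 4, and then using (10), we have
$$\mathbb EM^0(h1_{2^{-n}\mathcal A})^b=2^{-n(\xi(1+b)-d)}\,\mathbb EM^0\big(h(2^{-n}\cdot)1_{\mathcal A}\big)^b\le C2^{-n(\xi(1+b)-d)}h_q^*(0)^b.$$
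Sum over $n\ge0$, using Minkowski's inequality if $b\ge1$ and subadditivity if $b<1$.

Second, (11) for $q$ implies (10) for any exponent $a<p$ with $q<a\le q+1$. By splitting $B$ into finitely many pieces, we may assume that $h$ is supported in a subset of $B$ of diameter less than $1$. Then (F3) and translation invariance give
$$\mathbb EM(h)^a=\int h(v)\,\mathbb EM^v(h)^{a-1}\,dv\le C\int h\,(h_q^*)^{a-1}\le C\|h\|_a^a.$$

Since (10) is trivial for $q=1$, finitely many iterations prove the claim.

### Step 2: the inequality (2)

By splitting $D$ and by monotone convergence, we may assume that $\operatorname{diam}D\le1/(2e)$ and that $g$ is bounded and not almost everywhere zero. Extend $g$ by zero outside $D$.

First let $f\equiv L\ge L_0$. Then Section 3 applies, and $U_v=M^v(g)$.

We have $\frac p{p-1}(p-2)_+<p-1$. So we can choose $q\in(\max(1,p-1),p)$ and $\eta_0\in(0,\min(1,p-1))$ such that
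$$\frac q{q-1}(p+\eta_0-2)_+<p-1.$$

Suppose that $g_q^*(v)=1$. Apply Hölder's inequality in (6), with exponents $q$ and $q/(q-1)$, and then use (10) and (11). This gives
$$|j(s;v,r,D_{v,r})|\le C|s|\qquad\text{for }|\operatorname{Re}s-p|\le\eta_0,$$
with $C$ independent of $g$, $v$ and $r$. Lemma 4 and Lemma 5(c) with $k=0$ yield $\mathbb EF_t(M^v(g))\le Ct^{-p}$ for $t\ge t_0$. The same bound holds for $t<t_0$, because $F_t\le1/t$.

For general $g$, homogeneity gives $\mathbb EF_t(M^v(g))\le Cg_q^*(v)^{p-1}t^{-p}$. By (4),
$$\mathbb P(M(g)>t)\le Ct^{-p}\int g\,(g_q^*)^{p-1}\le Ct^{-p}\|g\|_p^p.$$

For general $f$, take $L\ge\max(L_0,\sup f)$, and let $M_L$ be the chaos on $D$ with kernel $\ell(x-y)+L$. By (F2),
$$t\,\mathbb P(M(g)>2t)\le\mathbb E(M(g)-t)_+\le\mathbb E(M_L(g)-t)_+\le Ct^{1-p}\|g\|_p^p.$$
This proves (2).

### Step 3: continuous densities of compact support

Let $0\le g\in C_c(D)$, and put
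$$u(t)=(p-1)\,t^{p-1}\,\mathbb E(M(g)-t)_+,\qquad I=c_{\gamma,d}\int_Dw_p.$$
By (2), $u$ is bounded on $(0,\infty)$. By the monotone density theorem, it suffices to prove that $u(t)\to I$.

Choose an open set $D'$ with $\operatorname{supp}g\subset D'\Subset D$. Let $f^\delta=f*(\theta_\delta\otimes\theta_\delta)$. On $D'$,
$$K^\delta(x,y):=\ell(x-y)+f^\delta(x,y)=K_\delta(x,y)+(\ell-\ell_\delta)(x-y).$$
This kernel is positive definite by Lemma 1(b). Also
$$\varepsilon:=\sup_{D'\times D'}|f-f^\delta|\to0\qquad\text{as }\delta\to0.$$
Since $f^\delta$ is smooth, Wong's theorem (1) applies to $K^\delta$ and to $K^\delta+\varepsilon$. Let $I_\delta$ and $I_\delta'$ be the two tail constants. Both tend to $I$ as $\delta\to0$.

Since $K\le K^\delta+\varepsilon$, fact (F2) gives $\limsup_{t\to\infty}u(t)\le I_\delta'$. Hence $\limsup_{t\to\infty}u(t)\le I$.

Since $K^\delta\le K+\varepsilon$, fact (F2) also gives
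$$I_\delta\le\liminf_{t\to\infty}\,(p-1)t^{p-1}\,\mathbb E(\Omega_\varepsilon M(g)-t)_+,$$
with $\Omega_\varepsilon$ independent of $M$. Fix $\lambda>1$, and split the expectation according to whether $\Omega_\varepsilon\le\lambda$. We obtain
$$I_\delta\le\lambda^p\liminf_{t\to\infty}u(t)+\|u\|_\infty\,\mathbb E[\Omega_\varepsilon^p;\,\Omega_\varepsilon>\lambda].$$
Let $\delta\to0$ and then $\lambda\downarrow1$. This gives $\liminf_{t\to\infty}u(t)\ge I$.

### Step 4: general densities

Let $0\le g\in L^p(D)$. Choose $0\le g_n\in C_c(D)$ with $g_n\to g$ in $L^p$. For $\eta\in(0,1)$, inequality (2) gives
$$t^p\,\mathbb P\big(|M(g)-M(g_n)|>\eta t\big)\le C\eta^{-p}\|g-g_n\|_p^p.$$
Apply Step 3 to $g_n$ at the levels $(1\pm\eta)t$. Let $t\to\infty$, then $n\to\infty$, and then $\eta\to0$. This proves the limit for $g$.

If $g\notin L^p$, use $M(g)\ge M(g\wedge n)$ and let $n\to\infty$. Both sides of the formula are then infinite. ∎
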